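\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A Rank Count for Monads on Quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Malaspina's theorem on the minimal monads of rank $2$
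bundles without inner cohomology on the quadric $\Q_4$. One chain of
inequalities forces the shape of the monad, and its maps are written down
explicitly. The same count applies directly on $\Q_n$ for every $n>4$.
\end{abstract}

\section*{Introduction}

By a construction of Horrocks (see \cite{Ho}, \cite{BH}), a vector bundle $\E$
on a complex projective space or smooth quadric $\Q_n$ of dimension $n\geq4$ can
be written as the homology $\ker\beta/\operatorname{im}\alpha$ of a minimal monad
$$0\to\A\xrightarrow{\alpha}\B\xrightarrow{\beta}\C\to0,$$
whose outer terms are sums of line bundles. One says that $\E$ is \emph{without
inner cohomology} if $H^i_*(\E)=\bigoplus_tH^i(\E(t))$ vanishes for
$2\leq i\leq n-2$. In that case $\B$ is ACM, that is, $H^i_*(\B)=0$ for $0<i<n$.

On $\mathbb P^n$, Mohan Kumar, Peterson and Rao \cite{KPR} used this to show that
such bundles split when their rank is small. On $\Q_n$ the bundle $\B$ may also
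have spinor summands, by Kn\"orrer's theorem \cite{Kn}, and new examples appear.
The main result of Malaspina's paper \cite[Theorem 3.1]{M1} describes them in
rank $2$ on $\Q_4$, whose spinor bundles we denote by $\sS'$ and $\sS''$:

\medskip
\emph{If $\E$ is a rank $2$ bundle on $\Q_4$ with $H^1_*(\E)\neq0$ and
$H^2_*(\E)=0$, then every minimal monad of $\E$ is a twist of one of the form}
\begin{equation}\label{monad}
0\to\sO\to\sS'(1)\oplus\sS''(1)\to\sO(1)\to0.
\end{equation}
\emph{Moreover, monads of this form exist.}
\medskip

The proof in \cite{M1} starts from Kn\"orrer's theorem and a lower bound for
$H^1_*(\wedge^2\B)$. It excludes a split $\B$ by an extension of the theorem of
\cite{KPR}. It then limits the spinor summands case by case, using a second
condition $H^2_*(\wedge^2\B)=0$ and the second cohomology of products of spinor
bundles. The twists are found from the self-duality of $\B$ and a computation of
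$c_4$ in the Chow ring of $\Q_4$. For existence it appeals to a classification
result of Arrondo and Sols \cite{AS}.

We keep Kn\"orrer's theorem and the lower bound, which we prove in full, and show
that none of the other steps is needed. The point is that the lower bound is
already as large as the rank of $\B$ permits. If $\C$ has rank $r\geq1$, then
$\B$ has rank $2r+2$. If $\B$ contains $p$ twists of $\sS'$ and $q$ twists of
$\sS''$, then
$$\frac{r(r+1)}2\ \leq\ \dim H^1_*(\wedge^2\B)\ =\ pq\ \leq\ \frac{(r+1)^2}4 .$$
So $r=p=q=1$, and there is no room for other summands. The twists are read off
from the degree in which $H^1_*(\wedge^2\B)$ lives and from $c_1$.

The lower bound and the exact sequence behind it are due to Malaspina
\cite[\S1]{M1}, following the method of \cite{KPR}. Its graded form, together
with the vanishing of sections of spinor bundles, is used to constrain twists in
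\cite{M2}. The bound is compared with ranks on the Grassmannian $G(1,4)$ in
\cite{M3}. Both of those papers first limit the summands of $\B$ by the condition
on $H^2_*(\wedge^2\B)$, which the inequality above replaces. The bundles we
construct are known (see \cite{AS} for $\Q_4$, and \cite{Ot2} for the Cayley
bundles on $\Q_5$). We obtain them in the same way as the classical null
correlation bundles.

The first section treats monads and the second treats spinor bundles. In the
third we prove the theorem. We also recover the classification of \cite{M1} for
$n>4$ from the same count. The only results quoted are Kn\"orrer's theorem and
the standard properties of spinor bundles listed in Section 2.

\section{Minimal Monads of Rank $2$ Bundles}

We work over $\mathbb C$ on $\Q_n$, $n\geq4$. Let $R=H^0_*(\sO)$ be the
homogeneous coordinate ring and $\mm$ its irrelevant ideal. Every line bundle is
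of the form $\sO(t)$ and is ACM, and the canonical bundle is $\sO(-n)$.

\begin{definition}
A \emph{minimal monad} of $\E$ is a complex of vector bundles
$$0\to\A\xrightarrow{\alpha}\B\xrightarrow{\beta}\C\to0,$$
with $\beta$ and $\alpha^\vee$ surjective and with homology $\E$, such that
\begin{enumerate}
\item $\A$ and $\C$ are sums of line bundles, and $H^1_*(\B)=H^{n-1}_*(\B)=0$;
\item no minimal generator is in the image of $\beta$ or of $\alpha^\vee$, that is,
$$\beta(H^0_*(\B))\subset\mm H^0_*(\C),\qquad
\alpha^\vee(H^0_*(\B^\vee))\subset\mm H^0_*(\A^\vee).$$
\end{enumerate}
\end{definition}

Twists and duals of minimal monads are minimal monads, and every bundle has one.
Indeed, minimal generators of $H^1_*(\E)$ define an extension
$0\to\E\to\F\to\C\to0$ with $H^1_*(\F)=0$. Minimal generators of $H^1_*(\F^\vee)$
then define an extension $0\to\F^\vee\to\B^\vee\to\A^\vee\to0$ with
$H^1_*(\B^\vee)=0$.

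Put $\G=\ker\beta$. The sequences
\begin{equation}\label{display}
0\to\A\to\G\to\E\to0,\qquad 0\to\G\to\B\to\C\to0
\end{equation}
give $H^i_*(\E)\simeq H^i_*(\B)$ for $2\leq i\leq n-2$. So $\E$ is without inner
cohomology if and only if $\B$ is ACM. They also show that
\begin{equation}\label{cover}
H^0_*(\C)\longrightarrow H^1_*(\G)\simeq H^1_*(\E)
\end{equation}
is a minimal free cover of graded $R$-modules.

\begin{lemma}\label{bound}
Consider a minimal monad of a rank $2$ bundle $\E$ with $H^2_*(\E)=0$. Put
$e=c_1(\E)$ and $r=\rk\C$, and let $W$ be the $r$-dimensional graded vector space
$H^0_*(\C)/\mm H^0_*(\C)$.
\begin{enumerate}
\item We have $\A\simeq\C^\vee(e)$. Hence $\rk\B=2r+2$ and $c_1(\B)=(r+1)e$.
\item There is a degree preserving surjection $H^1_*(\wedge^2\B)\to\Sym^2W$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Since $\E^\vee\simeq\E(-e)$, the modules $H^0_*(\A^\vee)$ and $H^0_*(\C(-e))$
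are minimal free covers of the same module, by (\ref{cover}). So
$\A^\vee\simeq\C(-e)$.

2. The second sequence in (\ref{display}) induces exact sequences
$$0\to\wedge^2\G\to\wedge^2\B\to\Gamma\to0,\qquad
0\to\Gamma\to\B\otimes\C\xrightarrow{\gamma}\Sym^2\C\to0,$$
where $\Gamma$ is the image of $x\wedge y\mapsto x\otimes\beta(y)-y\otimes\beta(x)$
and $\gamma(x\otimes z)=\beta(x)z$. Exactness is checked locally, where
$\B=\G\oplus\C$.

The bundle $\wedge^2\G$ has a filtration with quotients $\wedge^2\A$,
$\A\otimes\E$ and $\wedge^2\E=\sO(e)$, all with $H^2_*=0$. Therefore
$H^1_*(\wedge^2\B)$ surjects onto $H^1_*(\Gamma)$. As $H^1_*(\B\otimes\C)=0$, the
latter is the cokernel of
$$\gamma:H^0_*(\B)\otimes_RH^0_*(\C)\to\Sym^2_RH^0_*(\C).$$
By minimality the image of this map lies in $\mm\Sym^2_RH^0_*(\C)$, so the
cokernel surjects onto $\Sym^2W$.
\end{proof}

\section{Spinor Bundles on $\Q_n$}

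There is one spinor bundle on $\Q_n$ for $n$ odd, and there are two
non-isomorphic ones for $n$ even. Given a spinor bundle $\sS$, let $\overline\sS$
be $\sS$ itself if $n$ is odd and the other spinor bundle if $n$ is even. Put
$\sS^\dagger=\sS^\vee(-1)$. We use the following facts from \cite[\S\S1--2]{Ot1}.
\begin{enumerate}
\item[(S1)] $\sS$ is ACM of rank $s=2^{\lfloor(n-1)/2\rfloor}$, and
$H^0(\sS(t))=0$ for $t\leq0$.
\item[(S2)] There is an exact sequence $0\to\sS\to\sO^{2s}\to\overline\sS(1)\to0$.
We have $\sS^\dagger\simeq\overline\sS$ if $n\equiv2\pmod4$, and
$\sS^\dagger\simeq\sS$ otherwise.
\item[(S3)] $\sS$ is stable with $c_1(\sS)=-s/2$. Hence, for spinor bundles
$\sS,\sT$ and $t\leq0$, the space $\Hom(\sT,\sS(t))$ is $\mathbb C$ if $t=0$ and
$\sT\simeq\sS$, and is zero otherwise.
\item[(S4)] $\Q_4$ is the Grassmannian of $2$-dimensional subspaces of
$V=\mathbb C^4$. If $\sU$ is the tautological subbundle, then $\sS'(1)=\sU^\vee$
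and $\sS''(1)=V/\sU$. The spinor bundle of $\Q_5$ restricts to $\sS'\oplus\sS''$
on a smooth hyperplane section.
\end{enumerate}

\begin{theorem}[Kn\"orrer \cite{Kn}]\label{knorrer}
Every ACM bundle on $\Q_n$ is a direct sum of line bundles and twists of spinor
bundles.
\end{theorem}

We need one well-known computation (compare \cite[\S2]{M1}), and we include the
proof.

\begin{lemma}\label{tensor}
For spinor bundles $\sS$ and $\sT$, the space $H^1(\sS\otimes\sT(t))$ is
$\mathbb C$ if $t=0$ and $\sT^\dagger\simeq\overline\sS$, and is zero otherwise.
In particular, on $\Q_4$,
$$H^1_*(\sS'\otimes\sS')=H^1_*(\sS''\otimes\sS'')=0,\qquad
H^1_*(\sS'\otimes\sS'')=\mathbb C\ \text{ in degree }0.$$
\end{lemma}

\begin{proof}
For $t\leq0$, tensor the sequence (S2) by $\sT(t)$. By (S1) we get
$H^1(\sS\otimes\sT(t))\simeq\Hom(\sT^\dagger,\overline\sS(t))$, and (S3) applies.
For $t>0$, since $\sT$ is ACM, the sequences (S2) give injections
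$$H^1(\sS\otimes\sT(t))\hookrightarrow H^2(\overline\sS\otimes\sT(t-1))
\hookrightarrow\dots\hookrightarrow H^n(\sS_1\otimes\sT(t-n+1)),$$
where $\sS_1$ is $\sS$ or $\overline\sS$. The last space is Serre dual to
$\Hom(\sS_1,\sT^\dagger(-t))$, which is zero by (S3).
\end{proof}

\section{Classification of the Rank $2$ Bundles}

\begin{theorem}\label{main}
Let $\E$ be a rank $2$ bundle on $\Q_4$ with $H^1_*(\E)\neq0$ and $H^2_*(\E)=0$.
After a twist, every minimal monad of $\E$ has the form
$$0\to\sO\to\sS'(1)\oplus\sS''(1)\to\sO(1)\to0.$$
Conversely, there is a minimal monad of this form, and its homology is an
indecomposable rank $2$ bundle with $H^1_*\neq0$ and $H^2_*=0$.
\end{theorem}

\begin{proof}
\emph{The summands.} Take a minimal monad of $\E$, with the notation of Lemma
\ref{bound}. We have $r\geq1$ by (\ref{cover}). By Theorem \ref{knorrer}, $\B$ is
a sum of $p$ twists of $\sS'$, $q$ twists of $\sS''$ and some line bundles. As
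$\rk\B=2r+2$, we have $p+q\leq r+1$.

Expand $\wedge^2\B$ along this decomposition. Since $\wedge^2\sS'$ and
$\wedge^2\sS''$ are line bundles, Lemma \ref{tensor} shows that only the $pq$
twists of $\sS'\otimes\sS''$ contribute to $H^1_*$, each with dimension one. By
Lemma \ref{bound},
$$\frac{r(r+1)}2\ \leq\ \dim H^1_*(\wedge^2\B)\ =\ pq\ \leq\ \frac{(p+q)^2}4\
\leq\ \frac{(r+1)^2}4 .$$
Thus $2r\leq r+1$, so $r=1$, and then $p=q=1$. Now $\B$ has rank $4$, so after
twisting the monad we have $\C=\sO$ and $\B=\sS'(b)\oplus\sS''(c)$.

\smallskip
\emph{The twists.} The space $\Sym^2W$ now lies in degree $0$. Hence
$H^1(\wedge^2\B)=H^1(\sS'\otimes\sS''(b+c))$ is nonzero, and $b+c=0$.

Suppose that $b>0$. Then $\Hom(\sS'(b),\sO)=H^0(\sS'(1-b))=0$, so $\G=\ker\beta$
is the direct sum of $\sS'(b)$ and a line bundle. This contradicts
$H^1_*(\G)\simeq H^1_*(\E)\neq0$. The case $c>0$ is symmetric, so $b=c=0$.
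Finally $2e=c_1(\B)=-2$, so $\A=\sO(e)=\sO(-1)$. Twisting by $\sO(1)$ gives the
stated form.

\smallskip
\emph{Existence.} Let $\B=\sS'(1)\oplus\sS''(1)=\sU^\vee\oplus V/\sU$. Both
summands have rank $2$ and determinant $\sO(1)$. The sum of their wedge products
is therefore a nondegenerate alternating form $\omega:\B\otimes\B\to\sO(1)$.
Choose $f\in V^\vee$ and $v\in V$ with $f(v)=1$. The section
$$\sigma(U)=(f_{|U},\ v\bmod U)$$
of $\B$ vanishes nowhere, because $v\in U$ implies $f_{|U}\neq0$. As
$\omega(\sigma,\sigma)=0$, we obtain a monad
\begin{equation}\label{explicit}
0\to\sO\xrightarrow{\ \sigma\ }\B\xrightarrow{\ \omega(\sigma,\,\cdot\,)\ }\sO(1)\to0.
\end{equation}
It is minimal, since $\B$ is ACM and $H^0(\B(-1))=H^0(\B^\vee)=0$. Its homology
is a rank $2$ bundle with $H^2_*=0$ by (\ref{display}) and $H^1_*\neq0$ by
(\ref{cover}). In particular it is not a sum of line bundles.
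\end{proof}

\begin{remark}\label{acm}
If a rank $2$ bundle $\E$ on $\Q_n$ without inner cohomology has $H^1_*(\E)=0$,
then $r=0$ and $\E=\B$. By Theorem \ref{knorrer}, either $\E$ splits, or $n=4$
and $\E$ is a twist of $\sS'$ or $\sS''$.
\end{remark}

The same argument gives the results of \cite[\S3]{M1} in higher dimension.

\begin{corollary}
Let $\E$ be an indecomposable rank $2$ bundle without inner cohomology on $\Q_n$,
$n\geq5$. Then $n=5$ and, after a twist, every minimal monad of $\E$ has the form
$$0\to\sO\to\sS(1)\to\sO(1)\to0,$$
where $\sS$ is the spinor bundle. Monads of this form exist on $\Q_5$.
\end{corollary}

\begin{proof}
By Remark \ref{acm} we have $r\geq1$. Let $m$ be the number of twisted spinor
summands of $\B$. Since $\wedge^2\sS$ is a direct summand of $\sS\otimes\sS$,
Lemmas \ref{bound} and \ref{tensor} give
$$\binom{r+1}2\leq\dim H^1_*(\wedge^2\B)\leq m+\binom m2=\binom{m+1}2 .$$
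So $r\leq m$, and $4r\leq sm\leq2r+2$. This forces $r=m=1$ and $s=4$. Thus $n$ is
$5$ or $6$, and after a twist $\C=\sO$ and $\B=\sS(b)$. As before,
$H^1(\wedge^2\B)\neq0$ gives $b=0$, and $c_1(\B)=-2$ gives $e=-1$. The monad is
$$0\to\sO(-1)\to\sS\to\sO\to0.$$

Tensoring (\ref{display}) by $\sS$ and using (S1), we find
$H^1(\E\otimes\sS)\simeq H^1(\sS\otimes\sS)$. But $\E\simeq\E^\vee(-1)$ is also
the homology of $0\to\sO(-1)\to\sS^\dagger\to\sO\to0$, so likewise
$H^1(\E\otimes\sS)\simeq H^1(\sS^\dagger\otimes\sS)$. For $n=6$, Lemma
\ref{tensor} gives $h^1(\sS\otimes\sS)=1$ and $h^1(\sS^\dagger\otimes\sS)=0$.
Hence $n=5$.

For existence it suffices to find $\sigma$ and $\omega$ as in (\ref{explicit})
for $\B=\sS(1)$ on $\Q_5$. Since $H^1(\sS)=0$, the section $\sigma$ extends from
a hyperplane section $\Q_4$ to $\Q_5$. The zero locus of the extension misses
$\Q_4$, so it is finite. It is locally defined by four equations on a fivefold,
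so it is empty.

The isomorphism $\sS\simeq\sS^\dagger$ gives a nondegenerate form
$\omega:\B\otimes\B\to\sO(1)$. By (S3) it is unique up to a scalar, so it is
symmetric or alternating. Again by (S3), the $\sO(1)$-valued bilinear forms on
$\B_{|\Q_4}=\sS'(1)\oplus\sS''(1)$ are spanned by the two wedge products. So
$\omega$ is alternating.
\end{proof}

\end{document}
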